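\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\KK}{\mathbb K}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\SpGr}{\mathrm{SpGr}}
\newcommand{\TSp}{\mathrm{TSpGr}}
\newcommand{\SpDr}{\mathrm{SpDr}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[The tropical symplectic Grassmannian: implications and bases]
{Joint implications and tropical bases for the tropical symplectic Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balla and Olarte compared five tropical versions of isotropy two at a time. We determine which conjunctions of them imply which others, in rank $k$ on $2n$ elements. The list is complete in characteristic $2$, and complete in the other characteristics except for a lifting question when $4\le k=n\le7$. It includes a lifting theorem in rank three and an implication in rank four that corrects the earlier list. We also show that for $k\ge3$ every tropical basis of the symplectic Grassmannian has degree exponential in $n$, and that for fixed $k\ge3$ the least degree is $2^{\Theta(n)}$.
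\end{abstract}
\maketitle

\section{Introduction}
Let $\KK$ be a field of characteristic $p\ge0$. The $k$-dimensional subspaces of $\KK^{2n}$ on which the standard symplectic form vanishes make up the symplectic Grassmannian $\SpGr(k,2n)$. Balla and Olarte \cite{BO} introduced its tropicalization $\TSp_p(k,2n)$. From five equivalent descriptions of isotropic subspaces they obtained five conditions on a valuated matroid $\mu$:
\begin{enumerate}
\item $\mu\in\TSp_p(k,2n)$;
\item $\mu$ lies in the symplectic Dressian $\SpDr(k,2n)$;
\item the tropical linear space $L_\mu$ is isotropic;
\item $\mu$ has a row-orthogonal presentation;
\item $\mu$ has a symmetric presentation.
\end{enumerate}
The last two require $\mu$ to be transversal, a condition we denote by (T). Their main theorem \cite[Theorem 4.16]{BO} lists the implications from one condition to another. It leaves open what several conditions give together. For instance, their example satisfying (2) and (3) but not (1) is not transversal.

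Our main result (Theorem \ref{thm:main}) allows any set of hypotheses. The essential cases are these.
\begin{center}
\begin{tabular}{l|l}
implication & holds exactly when\\ \hline
$(2)+(3)+\mathrm{(T)}\Rightarrow(1)$ & $k\le2$, or $k=3$, $n\le4$ and $p\ne2$\\
$(2)+\mathrm{(T)}\Rightarrow(4)$ & $k\le2$ or $k=n\le4$\\
$(2)+(5)\Rightarrow(3)$ & $k\le2$ or $k=n=3$\\
$(3)+(5)\Rightarrow(2)$ & $k=1$ or $k=n\le3$
\end{tabular}
\end{center}
The first line excludes the cases $p\ne2$, $4\le k=n\le7$, which we do not decide. It stays the same if (T) is strengthened to (5). For implications valid in every characteristic, our list is complete for all $k$ and $n$. The second line corrects \cite{BO}, where that implication is said to fail for $k=n=4$ (see Remark \ref{rem:error}).

Part of the theorem of Balla and Olarte is that the Pl\"ucker and symplectic relations are a tropical basis only for $k\le2$. We show that for $k\ge3$ one needs polynomials of degree $2^{\Omega(n)}$, and that for fixed $k$ degree $2^{O(n)}$ is enough (Theorem \ref{thm:degree}). For $k\le n-3$ the lower bound persists even if $\mu$ is known to be realizable. The general upper bound of Joswig and Schr\"oter \cite{JS} is doubly exponential here.

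Among related work, Boege, D'Al\`i, Kahle and Sturmfels \cite[\S7]{BDKS} computed the case $k=n=3$ in characteristic $0$. Kim \cite{Kim} developed a theory of Lagrangian subspaces over tracts, and Balla and Fang \cite{BF} described a maximal prime cone of the tropical symplectic flag variety. Joswig, Kuehn, Sturmfels and Vall\'ee \cite{JKSV} found a cubic tropical basis in type $G_2$, where characteristic $2$ is also exceptional.

Section \ref{sec:back} fixes notation. Section \ref{sec:main} deduces the main theorem from the implications proved in Sections \ref{sec:three} and \ref{sec:four} and the examples of Section \ref{sec:zoo}. Section \ref{sec:degree} treats tropical bases, and Section \ref{sec:future} records what remains open.

\section{The Tropical Symplectic Grassmannian}\label{sec:back}
Let $1\le k\le n$ and $E=\{1,\dots,n,\bar1,\dots,\bar n\}$, with $\bar{\bar i}=i$. We call $\{i,\bar i\}$ \emph{pair $i$} and write $Se$ for $S\cup\{e\}$. Put $\TT=\mathbb R\cup\{\infty\}$. A minimum \emph{vanishes} if it is infinite or attained at least twice. As in \cite{BO}, tropical Pl\"ucker vectors may have infinite coordinates, and matroids are those with coordinates in $\{0,\infty\}$. See \cite{MS} for background.

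Let $\KK$ be the field of Hahn series with real exponents over an algebraically closed field $\kappa$ of characteristic $p$. Its valuation ring is $\OO$, with maximal ideal $\mm$. A $k\times E$ matrix $V$ with columns $v_e$ has isotropic row space exactly when
\[\Omega(V):=\textstyle\sum_{i=1}^n v_i\wedge v_{\bar i}=0 .\]
It \emph{realizes} $\mu$ if $\mu$ is, up to an additive constant, the valuation of its vector of maximal minors. Condition (1) says that $\mu$ has a realization with $\Omega(V)=0$. Condition (2) says that the \emph{symplectic relation at $S$}, namely $\min_i\mu_{Si\bar i}$ over the pairs disjoint from $S$, vanishes for every $(k-2)$-set $S$.

The space $L_\mu$ consists of the $x\in\TT^E$ for which the \emph{circuit relation on $C$}, namely $\min_{e\in C}(\mu_{C-e}+x_e)$, vanishes for every $(k+1)$-set $C$. It is the tropical span of the \emph{cocircuits} $(\mu_{Se})_{e\in E}$, where $|S|=k-1$ and the entries in $S$ are $\infty$. If $V$ realizes $\mu$, then $L_\mu$ is the valuation of its row space. Points $x,y$ are \emph{orthogonal} if $\min_e(x_{\bar e}+y_e)$ vanishes. Condition (3) says that any two points of $L_\mu$, or equivalently any two cocircuits, are orthogonal.

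Put $\mu'_J=\mu_{E\setminus\bar J}$. By Rinc\'on \cite{Rin}, every point of $L_\mu$ is orthogonal to every point of $L_{\mu'}$, and for $k=n$ condition (3) is equivalent to $\mu=\mu'$.

A \emph{presentation} of $\mu$ is a matrix $A\in\TT^{k\times E}$ whose vector $\pi(A)$ of tropical maximal minors is $\mu$ \cite{FR}. Its rows lie in $L_\mu$. Condition (T) asks for a presentation, (4) for one with pairwise orthogonal rows, and (5) for one of the form $(A_1|A_2)$ with $A_1\odot A_2^T$ symmetric. A \emph{lift} of $A$ is a matrix over $\KK$ with valuation $A$. Let $\xi$ be its matrix of leading coefficients. For a basis $B$, let $\Delta_B(\xi)$ be the sum of the terms of $\det\xi_B$ coming from the matchings that are optimal for $A_B$. The lift realizes $\mu$ if every $\Delta_B(\xi)$ is nonzero.

\section{Joint Implications}\label{sec:main}
We state the two new implications first and prove them in the next two sections.

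\begin{theorem}\label{thm:three}
Let $p\ne2$, $k=3$ and $n\le4$. A transversal valuated matroid satisfies $(1)$ if and only if it satisfies $(2)$ and $(3)$.
\end{theorem}

\begin{theorem}\label{thm:four}
Every transversal $\mu\in\SpDr(4,8)$ has a row-orthogonal presentation.
\end{theorem}

By \cite[Lemma 6.1]{BO}, each of (1)--(5) holds for $\mu$ if and only if it holds for $\mu\oplus U_{0,2}$, and if and only if it holds for $\mu\oplus U_{1,2}$, the two new elements forming a pair. These sums preserve (T). So an example for $(k,n)$ gives one for every $(k',n')$ with $k'\ge k$ and $n'-k'\ge n-k$.

A \emph{joint implication} has a set $H$ of hypotheses among (1)--(5) and (T), and one conclusion among (1)--(5). Following \cite{BO}, we include (T) in $H$ when the conclusion is (4) or (5).

\begin{theorem}\label{thm:main}
Fix $k$, $n$ and $p$. The following rules hold.
\begin{itemize}
\item[(a)] $(1)\Rightarrow(2)+(3)$, \ $(5)\Rightarrow(4)\Rightarrow\mathrm{(T)}$, \ and \ $(3)+\mathrm{(T)}\Rightarrow(4)$.
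\item[(b)] If $k=1$, every valuated matroid satisfies all the conditions.
\item[(c)] If $k=2$, then $(2)\Rightarrow(1)$.
\item[(d)] If $k=n\le3$, then $(2)\Leftrightarrow(3)$.
\item[(e)] If $k=n=4$, then $(2)+\mathrm{(T)}\Rightarrow(4)$.
\item[(f)] If $k=3$, $n\le4$ and $p\ne2$, then $(2)+(3)+\mathrm{(T)}\Rightarrow(1)$.
\end{itemize}
Every joint implication that does not follow formally from these rules is false, with one possible exception: for $p\ne2$ and $4\le k=n\le7$, the implications to $(1)$ whose hypotheses include $(2)$, $(3)$ and one of $\mathrm{(T)}$, $(4)$, $(5)$. In particular, for all $k$ and $n$, rules {\rm(a)--(e)} generate the joint implications that hold in every characteristic.
\end{theorem}

\begin{proof}
Rules (a)--(d) are from \cite[Theorem 4.16]{BO}, and (e), (f) are the theorems above. Let $H$ be closed under the rules and not contain the conclusion, so $k\ge2$. We use the examples of Section \ref{sec:zoo} and their direct sums.
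\begin{itemize}
\item \emph{Conclusion $(5)$.} Use Example \ref{ex:con} with $a=0$.
\item \emph{Conclusion $(4)$.} Here $H\subseteq\{(2),\mathrm{(T)}\}$. If $(2)\notin H$, use Example \ref{ex:con} with $a=1$. Otherwise $3\le k<n$ or $k=n\ge5$; use Example \ref{ex:rows}.
\item \emph{Conclusion $(2)$ or $(3)$.} Here $(1)\notin H$. If $H$ contains neither (2) nor (3), use Example \ref{ex:small}(i). If $(3)\in H$, then $k<n$ or $k=n\ge4$; use Example \ref{ex:small}(ii), (iii). If $(2)\in H$, then $3\le k<n$ or $k=n\ge4$; use $\mu^-$ from Examples \ref{ex:uvw} and \ref{ex:plane}.
\item \emph{Conclusion $(1)$.} By the previous case we may assume $(2),(3)\in H$, so $k\ge3$. If $p=2$ or $\mathrm{(T)}\notin H$, use Example \ref{ex:whirl}. Otherwise Examples \ref{ex:uvw}, \ref{ex:plane} and \ref{ex:eight}, with $(k,n)=(3,5),(4,5),(8,8)$, cover everything outside (f) and the stated exception.\qedhere
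\end{itemize}
\end{proof}

\section{Rank Three Case}\label{sec:three}
In this section we prove Theorem \ref{thm:three}. After adding loops, $n=4$. Let $\mu=\pi(A)$ satisfy (2) and (3), and write $A_e$ for the columns of $A$. We identify $\bigwedge^2\KK^3$ with $\KK^3$ by the cross product. For $\{r,s,t\}=[3]$ put
\[\lambda_{ir}=\min(A_{si}+A_{t\bar i},\,A_{ti}+A_{s\bar i}),
\qquad\text{so that}\qquad\mu_{i\bar ie}=\min_r(\lambda_{ir}+A_{re}).\]
Adding constants to the rows, we arrange that $\min_i\lambda_{ir}\in\{0,\infty\}$ for each $r$. We may also \emph{shift} pair $i$, adding opposite constants to columns $i$ and $\bar i$. This affects neither $\lambda$ nor (1)--(3). Define
\[Z_i=\{r:\lambda_{ir}=0\},\qquad N_r=\{i:\lambda_{ir}=0\}.\]
For a non-loop $e$, let $F_e$ be the set of rows in which $A_e$ is minimal. We use three observations.
\begin{itemize}
\item[(R1)] For a non-loop $e$, the number of pairs $i$ not containing $e$ with $Z_i\cap F_e\ne\emptyset$ is not one.
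\item[(R2)] If $Z_i=\{r\}$, then $i,\bar i$ are non-loops, $r\notin F_i\cup F_{\bar i}$, and $A_{ri}+A_{r\bar i}>0$.
\item[(R3)] If $Z_i=\{1,2\}$, then $F_i=\{3\}$ or $F_{\bar i}=\{3\}$.
\end{itemize}
The first follows from the symplectic relation at $e$. For the others, call the two columns $\alpha,\beta$ in a suitable order. In (R2) we have $\alpha_s+\beta_t=0$, while $\alpha_r+\beta_t$ and $\alpha_s+\beta_r$ are positive. Thus $\alpha_r>\alpha_s$ and $\beta_r>\beta_t$. In (R3), $\alpha_2+\beta_3=0<\alpha_2+\beta_1$ gives $\beta_3<\beta_1$. Moreover either $\alpha_1+\beta_3=0<\alpha_1+\beta_2$ or $\alpha_3+\beta_1=0\le\alpha_3+\beta_2$, and each gives $\beta_3<\beta_2$.

\subsection{No $N_r$ is a Singleton}
\begin{lemma}\label{lem:twin}
Let $R\subseteq[3]$ with $|R|\ge2$, and suppose $N_r=\{i,j\}$ for all $r\in R$, where $i\ne j$. There is no $e$ in pair $j$ such that $\lambda_i+A_e$ and $\lambda_j+A_e$ both have a finite minimum attained exactly on $R$.
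\end{lemma}
\begin{proof}
Suppose there is. By (R1), $R\ne[3]$; say $R=\{1,2\}$. Shift so that $A_{1e}=A_{2e}=0$. Then $A_{3e}+\min(\lambda_{i3},\lambda_{j3})>0$. By (R1) again, $A_{3e}\le0$, so $\lambda_{i3},\lambda_{j3}>0$. Hence either $N_3=\emptyset$ and $\lambda_{i3}=\infty$, or the two remaining pairs both have $Z=\{3\}$.

We test the third row of $A$ against the cocircuit $(\mu_{i\bar if})_f$. The terms are
\[A_{3\bar f}+\min(A_{1f},\,A_{2f},\,\lambda_{i3}+A_{3f}),\qquad f\ne i,\bar i.\]
For $f$ in the remaining pairs they are positive, by the hypothesis on $N_1,N_2$ and by (R2). Since $\lambda_{j3}=\min(A_{1\bar e},A_{2\bar e})$, the number $A_{3e}+A_{2\bar e}$ is positive, so $\lambda_{j1}=0$ forces $A_{3\bar e}=0$. The term for $f=e$ is therefore $0$, and the term for $f=\bar e$ is $A_{3e}+\min(\lambda_{j3},\lambda_{i3})>0$. This contradicts (3).
\end{proof}

We choose the lines through the pairs first and the points afterwards. Take $w_i\in\KK^3$ with $\val w_i=\lambda_i$ and $\sum_iw_i=0$. The leading coefficients $\ell_{ir}\in\kappa^*$ of their nonzero entries are constrained only by $\sum_{i\in N_r}\ell_{ir}=0$, and we take them general. Different $r$ are independent. A ratio $\ell_{ir}/\ell_{jr}$ with $i\ne j$ is forced to be constant only if $N_r=\{i,j\}$, and then it equals $-1$.

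For $e$ in pair $i$, let $G_e$ be the set on which $\lambda_i+A_e$ is minimal, with $G_e=\emptyset$ if the minimum is infinite. This minimum is a tropical determinant with a repeated column, so $|G_e|\ne1$. Let $H_e$ be the space of vectors $\xi\in\kappa^3$ supported on the finite entries of $A_e$ with $\sum_{r\in G_e}\ell_{ir}\xi_r=0$. Choose $v_e$ with $\val v_e=A_e$ and $w_i\cdot v_e=0$ whose leading coefficients form a general point of $H_e$.

Then $v_i\times v_{\bar i}$ is a unit multiple of $w_i$. This is clear if $w_i=0$, and otherwise it is an open condition on $H_i\times H_{\bar i}$. To see that it can be met, start from a general lift of the two columns. Scaling its rows by units $d_r$ scales the coordinates of the cross product by $d_sd_t$, and these are arbitrary units. So after scaling columns by units we have $\Omega(V)=0$. It remains to show that no $\Delta_B$ vanishes identically on $\prod_{e\in B}H_e$.

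Let $B=i\bar ie$ with $e$ in pair $j$, and let $R$ be the set on which $\lambda_i+A_e$ is minimal. Up to a nonzero factor, $\Delta_B=\sum_{r\in R}\ell_{ir}\xi_{re}$. It vanishes on $H_e$ only if $R=G_e$ and $\ell_i,\ell_j$ are proportional on $R$. By generality this forces $N_r=\{i,j\}$ for $r\in R$, contrary to Lemma \ref{lem:twin}. Similarly, for $e,f$ in distinct pairs $i,j$,
\begin{equation}\label{eq:twin}
G_e=G_f\ne\emptyset\quad\Longrightarrow\quad\ell_i,\ell_j\text{ are not proportional on }G_e.
\end{equation}
Here, if $G_e=[3]-t$, one applies the lemma to whichever of $e,f$ lies in the pair with the smaller of $\lambda_{it},\lambda_{jt}$.

Now let $B=efg$, with $e,f,g$ in distinct pairs $i,j,l$. In $\xi_B$, replace by zero the entries that lie in no optimal matching. The resulting matrix has determinant $\Delta_B$ and splits into fully indecomposable blocks. Blocks of size one are nonzero. A block on two rows $R$ and columns $e,f$ is identically singular only if $H_e$ and $H_f$ project onto the same line of $\kappa^R$. This is excluded by \eqref{eq:twin}.

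A block of size three has at most one zero in each row and column. Let $P_e$ be the support of column $e$, and let $W_e$ be the projection of $H_e$ to $\kappa^{P_e}\subseteq\kappa^3$. It contains a vector with support $P_e$, and it equals $\kappa^{P_e}$ unless $\emptyset\ne G_e\subseteq P_e$. By Rado's theorem \cite{Rado}, subspaces have independent representatives unless some $d$ of them span fewer than $d$ dimensions. No two of $W_e,W_f,W_g$ are the same line, since no row has two zeros. So if the block is identically singular, all three lie in a plane $\eta\cdot\xi=0$, and $|\supp\eta|\ge2$. Then $G_e=P_e\cap\supp\eta$ and $\ell_i$ is proportional to $\eta$ on $G_e$, and likewise for $f$ and $g$.

By \eqref{eq:twin} the three sets $G$ are distinct. If $G_e=[3]$, a row $r\in G_f\cap G_g$ would have $\{i,j\}=N_r=\{i,l\}$. So, up to order, $G_e=\{1,2\}$, $G_f=\{2,3\}$ and $G_g=\{1,3\}$, whence
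\[\frac{\ell_{i1}}{\ell_{l1}}\cdot\frac{\ell_{j2}}{\ell_{i2}}\cdot\frac{\ell_{l3}}{\ell_{j3}}=1.\]
By generality each factor is $-1$. This is impossible for $p\ne2$. Hence $V$ realizes $\mu$.

\subsection{Some $N_r$ is a Singleton}
Say $N_3=\{1\}$. Rows $1$ and $2$ are orthogonal, so both terms defining $\lambda_{13}$ are $0$. After a shift, and an exchange of rows $1$ and $2$ if needed,
\[A_1=(-h,h,\alpha),\quad A_{\bar1}=(-h,h,\beta),\quad\lambda_1=(\gamma+h,\gamma-h,0),\]
where $\gamma=\min(\alpha,\beta)\ge h\ge0$.

\begin{lemma}\label{lem:single}
\begin{itemize}
\item[(i)] No $F_e$ equals $\{3\}$.
\item[(ii)] Every nonempty $Z_j$ with $j\ne1$ is $\{1\}$ or $\{2\}$, and both occur. If $h>0$, then $\{1\}$ occurs twice.
\item[(iii)] No $e$ outside pair $1$ has $A_{3e}<\min(A_{1e}+2h,\,A_{2e})$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is clear on pair $1$ and follows from (R1) elsewhere. With (R3) it gives the first assertion of (ii).

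Let $\{r,s\}=\{1,2\}$. Suppose $N_r=\emptyset$, so $\gamma=\infty$. Whenever $A_{3e}$ is finite, the symplectic relation at $e$ gives $j\ne1$ with $\lambda_{js}+A_{se}\le A_{3e}$. Thus $N_s\ne\emptyset$, and row $s$ is entrywise at most row $3$. Then $\lambda_{j3}\le\lambda_{js}$ for all $j$, so $N_s=\{1\}$, contrary to $\gamma=\infty$. Next suppose $N_r=\{1\}$. If some $Z_j$ equals $\{s\}$, then (R1) fails at $e=j$, by (R2). If none does, then $Z_1=[3]$ and (R1) fails at any non-loop outside pair $1$. So both singletons occur. The last assertion of (ii) is (R1) at $e=1$.

For $h=0$, (iii) is (i). Let $h>0$, with $Z_2=\{2\}$ and $Z_3=Z_4=\{1\}$. By (R2) and (i), an element $e$ violating (iii) lies in pair $2$. Shift so that $A_{3e}=0$, and put $\epsilon=\min(A_{1e}+2h,A_{2e})>0$. The cocircuit of $\{1,e\}$, increased by $h$, is
\[y_f=\min(A_{1f}+2h,\,A_{2f},\,A_{3f}+\epsilon),\qquad f\ne1,e.\]
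Test it against the first row. The term $A_{1\bar f}+y_f$ is $0$ for $f=\bar1$. For $f$ outside pair $1$ we have $A_{1\bar f}+A_{2f}>0$ and $A_{1\bar f}+A_{3f}\ge0$. Finally $A_{1\bar f}+A_{1f}+2h>0$. In pairs $3$ and $4$ this follows from (R2), and for $f=\bar e$ it follows from $A_{1e}+2h>0$ and $A_{1\bar e}=A_{1\bar e}+A_{3e}\ge0$. So the minimum is attained once, contradicting (3).
\end{proof}

\emph{Suppose $\gamma=h$.} Consider the irreducible polynomial $\phi=\xi_{11}\xi_{2\bar1}-\xi_{21}\xi_{1\bar1}$. It can divide $\Delta_B$ only if $B=1\bar1e$ and $\lambda_1+A_e$ is minimal in row $3$ alone, because for $r=1,2$ the coefficient of $\xi_{re}$ does not involve row $r$. Part (iii) excludes this. So a lift $V$ whose leading coefficients are a general point of $\phi=0$ realizes $\mu$. The $r$th coordinate of $v_j\times v_{\bar j}$ has valuation $\lambda_{jr}$, except that it lies in $\mm$ for $(j,r)=(1,3)$.

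By (ii), $|N_1|,|N_2|\ge2$, and each pair $j\ne1$ lies in at most one of these sets. Scaling columns $2,3,4$ by nonzero constants, we achieve $\Omega(V)\equiv0\pmod\mm$. Now multiply by three unknowns the entry $V_{11}$, a column $j$ with $Z_j=\{1\}$, and a column $j'$ with $Z_{j'}=\{2\}$. Modulo $\mm$, the Jacobian of $\Omega$ at $(1,1,1)$ is invertible, being triangular after reordering. Hensel's lemma gives values in $1+\mm$ with $\Omega=0$. The leading coefficients are unchanged, so (1) holds.

\emph{Suppose $\gamma>h$.} We change the presentation. The sets $N_r$ are nonempty and disjoint, so at least two are singletons. Relabel so that $N_3=\{1\}$, $N_2=\{2\}$ and $3\in N_1$. Lemma \ref{lem:single}(i) excludes both $F_e=\{2\}$ and $F_e=\{3\}$. So the columns of pair $1$ have the form $(-h,h,*)$ with $*>h\ge0$, and those of pair $2$ have the form $(-g,*,g)$ with $*>g\ge0$. Part (iii) gives $g\ge h$, and by symmetry $g=h$.

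Add $2h$ to the first row. We claim that, after relabeling if necessary, every non-loop outside pair $1$ has $|F_e|\ge2$ and $3\in F_e$. If $N_1=\{3,4\}$, then $F_e=\{1,3\}$ on pair $2$, and $F_e=\{2,3\}$ on pairs $3,4$ by (R2). If $N_1=\{3\}$, then no $F_e$ is a singleton and $h=0$. The first three pairs then carry the three $2$-subsets of $[3]$. Pair $4$ misses one of these, and we relabel so that it misses $\{1,2\}$.

By Hall's theorem, any three non-loop columns that meet pair $1$ can now be matched to rows in which they are minimal. So lowering $\alpha$ and $\beta$ to $h$ does not change $\mu$. Subtracting $2h$ from the first row again, we are in the case $\gamma=h$. This proves Theorem \ref{thm:three}.\qed

\section{Lagrangian Rank Four Case}\label{sec:four}
In this section we prove Theorem \ref{thm:four}. Call $x\in L_\mu$ \emph{tight} if no point of $L_\mu$ arises by lowering a single coordinate of $x$. The next lemma is a variant of the maximal presentations of Bondy and Welsh \cite{BW}; compare the distinguished apices of Fink and Olarte \cite{FO}.

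\begin{lemma}\label{lem:tight}
A transversal valuated matroid without coloops has a presentation with tight rows.
\end{lemma}
\begin{proof}
We treat one row $y$ at a time. Let $\rho$ be the vector of maximal minors of the other rows, so $\mu_B=\min_{e\in B}(y_e+\rho_{B-e})$. Lower each $y_e$ to the maximum of $\mu_{Se}-\rho_S$ over the bases $S\not\ni e$ of $\rho$. Such bases exist because $e$ is not a coloop. The matrix still presents $\mu$.

Let $z\in L_\mu$ agree with the new row $y$ outside $e$. In a general lift, replace the lift of $y$ by a vector of the row space with valuation $z$. All maximal minors are multiplied by one scalar $c$, and a basis avoiding $e$ shows that $\val c\ge0$. Expanding the minor on $Se$ along the new row gives $z_e+\rho_S\ge\mu_{Se}$, since all other terms have valuation at least $\mu_{Se}$. Hence $z_e\ge y_e$.
\end{proof}

Let $\mu\in\SpDr(4,8)$. Call a union of two pairs \emph{special}. The two-term symplectic relations show that $\mu$ and $\mu'$ agree on all sets that are not special. If $J$ is special, then $\mu'_J=\mu_{J^c}$.

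\begin{lemma}\label{lem:rankone}
Suppose $0=\mu_J<\mu'_J$. There are real numbers $u_f$ $(f\in J)$ and $v_e$ $(e\in J^c)$ with $\mu_{J-f+e}=u_f+v_e$. In particular $\mu$ has no coloops. If $f,f'$ lie in different pairs and $e\ne e'$, then $\mu_{J-ff'+ee'}\ge u_f+u_{f'}+v_e+v_{e'}$.
\end{lemma}
\begin{proof}
Say $J=1\bar12\bar2$. Put $c_{fe}=\mu_{J-f+e}$ and $D=J-ff'+ee'$, which is not special. If $c_{fe}+c_{f'e'}\ne c_{fe'}+c_{f'e}$, the three-term Pl\"ucker relations for $\mu$ and $\mu'$ make the smaller sum equal to both $\mu_D$ and $\mu'_J+\mu_D$, which is absurd. So the sums are equal, and they are at most $\mu_D$.

The symplectic relations at $1\bar1$ and $2\bar2$ show that no element of $J$ is a coloop, so every row of $c$ has a finite entry. Rows from different pairs are tropically proportional. Hence $c_{fe}=u_f+v_e$, with every $u_f$ finite and some $v_e$ finite, say $v_3$. Then $1\bar123$ is a basis, and so is $234\bar4$. Thus $4$ and $\bar4$ are not loops, so $v_4$ and $v_{\bar4}$ are finite. Repeating the argument shows that $v_{\bar3}$ is finite.
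\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
If $\mu=\mu'$, then (3) holds and any presentation works. Otherwise, by the two lemmas, it suffices to show that any two tight points $x,y$ are orthogonal. We may assume $y\notin L_{\mu'}$. A circuit relation of $\mu'$ then fails at $y$, on a set $C$ containing a special set at which $\mu$ and $\mu'$ differ. So $C\supset J$ or $C\supset J^c$, where, after normalization, $J$ is as in Lemma \ref{lem:rankone}.

For $z\in L_\mu$ put $\theta(z)=\min_{f\in J}(u_f+z_f)$. The circuit relation on $Je$ gives $z_e\ge v_e+\theta(z)$ for $e\in J^c$. We claim that the minimum $\theta(z)$ vanishes if $z$ is tight. Suppose it is finite and attained only at $f_0$. Then $z_e=v_e+\theta(z)$ for all $e\in J^c$, so $z$ is the tropical combination of the cocircuits of the sets $J-f$ with coefficients $z_f$. Lowering one coefficient $z_f$ with $f\ne f_0$ to $\theta(z)-u_f$ changes only coordinate $f$. This proves the claim.

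By the claim, $y$ satisfies the circuit relations of $\mu'$ on all sets $Je$. Hence $C=J^c+f_0$ for some $f_0\in J$. Put $\sigma=\min_{e\in J^c}(v_{\bar e}+y_e)$ and $\gamma=y_{f_0}-u_{\bar f_0}$. We have $\mu_{J^c-e+f}=u_{\bar f}+v_{\bar e}$. So, after subtracting $u_{\bar f_0}$, the relation of $\mu'$ on $C$ has the terms $\gamma$ and $v_{\bar e}+y_e$ for $e\in J^c$. The relation of $\mu$ has the same terms, except that $\gamma$ is increased by $\mu'_J$. The first fails and the second holds, so $\gamma<\sigma$.

Let $f\in J$ lie in the other pair from $f_0$, and let $e\in J^c$. Consider the circuit relation of $\mu$ on $J^c-e+f_0+f$, and subtract $u_{\bar f_0}+u_{\bar f}+v_{\bar e}$. Its terms are $\gamma$, $y_f-u_{\bar f}$, and three terms that are at least $\sigma$ by Lemma \ref{lem:rankone}. Thus $y_f=u_{\bar f}+\gamma$. Repeating this with $f$ in place of $f_0$ gives the same formula on all of $J$.

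Therefore $x_f+y_{\bar f}=x_f+u_f+\gamma$ for $f\in J$, while $x_e+y_{\bar e}\ge\theta(x)+\sigma$ for $e\in J^c$. Since the minimum $\theta(x)$ vanishes and $\gamma<\sigma$, the points $x$ and $y$ are orthogonal.
\end{proof}

\begin{remark}\label{rem:error}
The second example of \cite[\S7.5]{BO} would contradict Theorem \ref{thm:four}. It is the rank four matroid with the cyclic flats $23\bar2\bar3$ of rank three and $\bar14\bar4$ of rank two. In it $\bar123\bar3$ is a basis and $\bar124\bar4$ is not. So the symplectic relation at $\bar12$ fails, and the matroid is not in $\SpDr(4,8)$.
\end{remark}

\section{Additions to the Matroid Zoo}\label{sec:zoo}
The \emph{double} of $A\in\TT^{k\times n}$ is $\pi(A|A)$, and it always satisfies (5). A \emph{row on $X$} is $0$ on $X$ and $\infty$ elsewhere.

\subsection{Transversal but without Symmetric or Row-orthogonal Presentation}
\begin{example}\label{ex:con}
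The rows $(0,0,\infty,\infty)$ and $(\infty,\infty,0,a)$ present a valuated matroid with $k=n=2$ and parallel classes $12$ and $\bar1\bar2$. The presentation is unique up to ordering the rows and adding constants to them. For $a=1$, (4) fails. For $a=0$, (5) fails, while the rows $(1,1,0,0)$ and $(0,0,1,-1)$ show that (1)--(4) hold. The latter is a case of \cite[\S8]{BO}.
\end{example}

\begin{example}\label{ex:rows}
Take rows on $E\setminus H_1$ and $E\setminus H_2$, and $k-2$ rows on $E$, where
\begin{align*}
(k,n)=(3,4):&\quad H_1=2\bar23\bar3,\quad H_2=\bar14\bar4;\\
(k,n)=(5,5):&\quad H_1=1\bar12\bar25,\quad H_2=3\bar34\bar4\bar5.
\end{align*}
The first matroid is from \cite[\S7.5]{BO}. The non-bases are the $k$-subsets of $H_1$ and of $H_2$. Every symplectic relation contains at least two bases, so (2) holds. Each $H_j$ is a hyperplane spanned by a circuit. By Hall's theorem any presentation has a row that is infinite on this circuit, and as a point of $L_\mu$ that row is a tropical multiple of the row on $E\setminus H_j$. These two rows are not orthogonal, since $H_1\cup\bar H_2$ omits exactly one element. So (4) fails.
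\end{example}

\subsection{With Symmetric Presentation but not in the Symplectic Dressian}
\begin{example}\label{ex:small}
Parts (i) and (ii) are the examples of \cite[\S7.4 and \S7.2]{BO}.

(i) The double of $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ has $\mu_{1\bar1}\ne\mu_{2\bar2}$, so it fails (2) and (3).

(ii) The double of $\left(\begin{smallmatrix}0&\infty&0\\\infty&0&0\end{smallmatrix}\right)$ fails (2). It satisfies (3), since each hyperplane has at most two of the six elements.

(iii) For $k=n=4$, take a row on the union of pairs $i$ and $i+1$ for each $i$ modulo $4$. The non-bases of this double are those four unions. So $\mu=\mu'$ and (3) holds, but the symplectic relation at $1\bar1$ fails.
\end{example}

\subsection{Satisfying Every Condition but the First}
\begin{example}\label{ex:whirl}
Consider $(I\,|\,S)$, where $S$ is a symmetric $3\times3$ matrix whose zero entries are exactly the diagonal ones. We have $\det S=2s_{12}s_{13}s_{23}$. So its matroid is the whirl for $p\ne2$, and it is $M(K_4)$, the example of \cite[\S7.1]{BO}, for $p=2$. Both matroids therefore satisfy (2) and (3). Any isotropic realization of either can be brought to this form. Hence $M(K_4)$ fails (1) for $p\ne2$, and the whirl fails (1) for $p=2$. The zero pattern of $(I\,|\,S)$ gives a symmetric presentation of the whirl.
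\end{example}

In the next two examples $\mu$ is a double in which $5$ and $\bar5$ are parallel. Its deletion $\mu^-=\mu\setminus5\bar5$ is a double of the same rank. A parallel pair contributes nothing to $\Omega$ or to the symplectic relations. So if $\mu$ satisfies (1) or (2), then so does $\mu^-$. We show that $\mu$ satisfies (2) and (3), and that $\mu^-$ fails (3). It follows that $\mu$ fails (1) for every $p$.

\begin{example}\label{ex:uvw}
Let $\mu$ be the double of the $3\times5$ matrix with columns $u,v,w,w,z$, where
\[u=(-1,1,1),\quad v=(0,\infty,0),\quad w=(\infty,0,0),\quad z=(-2,\infty,\infty).\]
The table gives $\mu_{Se}$ for $e\notin S$, with the type of $S$ on top and the type of $e$ on the left.
\[\begin{array}{c|rrrrr|rrr}
 &uu&uv&uw&vw&ww&vv&vz&uz\\\hline
u&\infty&0&0&-1&-1&1&-1&0\\
v&0&1&-1&0&0&\infty&\infty&-1\\
w&0&-1&-1&0&\infty&0&-2&-1\\
z&0&-1&-1&-2&-2&\infty&\infty&\infty
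\end{array}\]
The symplectic relation at $e$ attains its minimum at pairs $1,2$ if $e$ has type $w$, and at pairs $3,4$ otherwise. So (2) holds.

Cocircuits of the first five types are minimal at both $5$ and $\bar5$, so they are mutually orthogonal. Test one of the last three types against any cocircuit. If the latter does not have type $ww$, the minimum is attained at three or more elements of type $w$. If it has type $ww$, the minimum is attained on all of pair $1$ or on all of pair $2$. So (3) holds. In $\mu^-$, cocircuits of types $uv$ and $ww$ give exactly two finite terms, $-1$ and $1$, so (3) fails.
\end{example}

\begin{example}\label{ex:plane}
For $(k,n)=(4,5)$, take one row on pairs $3,4,5$ and three rows on pairs $1,2,3,4$. The non-bases are $1\bar12\bar2$ and the sets containing $5\bar5$. Every symplectic relation other than the one at $5\bar5$ contains two bases, so (2) holds. Two cocircuits that are finite on pair $5$ are orthogonal. A hyperplane containing pair $5$ has two of the other eight elements, and any hyperplane has at most four of them. So in the remaining cases at least two terms are $0$, and (3) holds. In $\mu^-$ the set $3\bar34\bar4$ is a basis and its complement is not, so (3) fails.
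\end{example}

\begin{example}\label{ex:eight}
For $k=n=8$, let $W_j$ be the union of pairs $2j-1$ and $2j$. Take three rows on each of $W_1\cup W_2$ and $W_3\cup W_4$, and one row on each of $W_2\cup W_3$ and $W_4\cup W_1$. This is a double. By Hall's theorem, an $8$-set with $c_j$ elements in $W_j$ is a basis exactly when
\[3\le c_1+c_2\le5\qquad\text{and}\qquad1\le c_2+c_3\le7.\]
These inequalities are invariant under $c_j\mapsto4-c_j$, so (3) holds.

For (2), let $Si\bar i$ be a basis. By symmetry $i\in W_1$. We need a second pair that completes $S$ to a basis. Put $s_j=|S\cap W_j|$, so $s_1+s_2\le3$. If $s_1=0$, take the other pair of $W_1$. If $s_2\le1$, take a pair of $W_2$ disjoint from $S$. Otherwise $s_1=1$, $s_2=2$ and $s_3+s_4=3$, and we take a pair of $W_3\cup W_4$ disjoint from $S$.

Suppose $V$ is an isotropic realization. Put $\omega_i=v_i\wedge v_{\bar i}$ and $y_{ij}=\omega_i\wedge\omega_j\wedge\omega_5\wedge\omega_6$. For $i\le4$ the inequalities give $y_{i7}=y_{i8}=0$, so $\Omega(V)=0$ gives $\sum_{j\le4}y_{ij}=0$. Adding these equations for $i=1,2$ and subtracting those for $i=3,4$ yields $2y_{12}=2y_{34}$. But $W_1\cup W_3$ is a basis and $W_2\cup W_3$ is not. So (1) fails for $p\ne2$.
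\end{example}

\section{The Degree of a Tropical Basis}\label{sec:degree}
Let $S_{k,2n}$ be the homogeneous prime ideal of $\SpGr(k,2n)$. A point $\mu$ \emph{satisfies} a form $f$ if the minimum in the tropicalization of $f$ vanishes at $\mu$. Let $\delta_p(k,n)$ be the least $d$ such that every $\mu$ satisfying all forms of degree at most $d$ in $S_{k,2n}$ lies in $\TSp_p(k,2n)$. Recall that $\mu$ may have infinite coordinates. In each degree it is enough to test the forms of minimal support \cite[\S4.1]{MS}. Up to scaling these are finite in number and have coefficients in the prime field.

\begin{theorem}\label{thm:degree}
There is an absolute constant $c>0$ such that for all $p$, all sufficiently large $n$ and all $3\le k\le n$,
\[2^{cn}<\delta_p(k,n)\le(2k)^{2kn}.\]
If $k\le n-3$, there is a matroid realizable in characteristic $p$ that satisfies $(2)$, $(3)$ and all forms of degree at most $2^{cn}$ in $S_{k,2n}$, but not $(1)$.
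\end{theorem}

\subsection{The Upper Bound}
We use a finite projection and a minimal polynomial, as in Jelonek's effective Nullstellensatz \cite{Jel}.

\begin{lemma}
Let $X\subseteq\mathbb P^{M-1}_\KK$ be irreducible of degree $D$. If $\mu$ fails some form vanishing on $X$, then it fails one of degree at most $MD$.
\end{lemma}
\begin{proof}
Let $g$ be the product of the coordinates at which $\mu$ is finite. Replace the infinite entries of $\mu$ by a large number to get $w$. The given form shows that no point of the cone over $X$ has valuation equal to $w$ at the factors of $g$ and at least $w$ elsewhere. Rescale the coordinates so that $w=0$. Then $g$ takes values in $\mm$ at all points of the cone with coordinates in $\OO$.

Let $R$ be the $\OO$-algebra generated by the coordinates in $\KK[X]$. Its graded pieces are free of finite rank, so $R/\mm R$ has the Hilbert function of $X$. By Noether normalization and Nakayama's lemma, $R$ is finite over a polynomial ring $\OO[y]$ in $\dim X+1$ linear forms. The extension of fraction fields has degree $D$. As $\OO[y]$ is integrally closed, the minimal polynomial $\Phi(y,T)=T^s+\sum_{j\ge1}c_j(y)T^{s-j}$ of $g$ has homogeneous coefficients $c_j\in\OO[y]$, and $s\le D$.

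The cone maps finitely onto the hypersurface $\Phi=0$, and its points over a vector $\eta$ with entries in $\OO$ have coordinates in $\OO$. So all roots of $\Phi(\eta,T)$ lie in $\mm$. Since $\kappa$ is infinite, $c_j\in\mm[y]$. The form $\Phi(y,g)$ vanishes on $X$ and has degree at most $MD$. Its unique minimal term at $w$, and hence at $\mu$, is $g^s$.
\end{proof}

In an affine chart of the Grassmannian, $\SpGr(k,2n)$ is cut out by quadrics and the Pl\"ucker coordinates have degree at most $k$. B\'ezout's inequality gives $D\le k^{k(2n-k)}$. Since $M\le2^{2n}$, the upper bound follows.

\subsection{The Lower Bound}
The exponent comes from repeated squaring, as in the classical lower bounds for the Nullstellensatz. We encode the squaring by von Staudt's constructions, as in \cite{Mnev}. The difficulty is that no minor may reveal an intermediate power. For this we borrow the idea of splitting each value into additive shares from the private circuits of Ishai, Sahai and Wagner \cite{ISW}. Below, \emph{order} means order of vanishing at $t=0$.

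\begin{lemma}\label{lem:mask}
There is an absolute constant $C$ with the following property. For $m\ge1$ and $N=2^m$ there are a field $F$ of characteristic $p$ and a set $\Sigma=-\Sigma\subset F[t]$ of size at most $Cm$, containing $0,1,t$ and elements $b_1,\dots,b_4$ with $t\nmid b_1+b_3$, such that:
\begin{itemize}
\item[(i)] If a map $\varphi$ from $\Sigma$ to a field preserves all sums and products of two elements that stay in $\Sigma$, then $\sum_l\varphi(b_l)=\varphi(t)^N$. In particular $\sum_lb_l=t^N$.
\item[(ii)] An integer polynomial of degree at most $3$ in three elements of $\Sigma$ is zero or has order at most $3$. If $b_1+b_2$ is also allowed as an argument, the order is at most $3$ or at least $N$.
\end{itemize}
\end{lemma}
\begin{proof}
Take variables $a_{jl}$, called shares: seven for each $0\le j<m$, and four, $b_l=a_{ml}$, for $j=m$. Put $x_j=\sum_la_{jl}$. Expand $x_0-t$ and the $x_j-x_{j-1}^2$ as sums of signed monomials $q_u$, without collecting terms. They are indexed by disjoint sets $I_0,\dots,I_m$ with $8\le|I_j|\le56$. For distinct $u,v\in I_j$ add a variable $r_{uv}=-r_{vu}$. Let $R$ be the algebra over the prime field with these generators and the relations
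\[\textstyle q_u=\sum_{v\in I_j-u}r_{uv}\qquad(u\in I_j).\]
Let $\Sigma\subset R$ consist of $0,1,t$, the shares, the $q_u$, the $r_{uv}$, the initial partial sums of the right-hand sides, and all their negatives. Summing the relations over $u\in I_j$ gives $x_0=t$ and $x_j=x_{j-1}^2$. The same computation after applying $\varphi$ proves (i).

For each $j$ choose one share and one index $o_j\in I_j$. The relations for $u\ne o_j$ eliminate the $r_{uo_j}$, and the remaining relation eliminates the chosen share. So for every such choice, $R$ is a polynomial ring in $t$ and the other variables. One choice embeds $R$ in $F[t]$, where $F$ is the field of rational functions in the other variables. The embedding preserves divisibility by powers of $t$, and $t\nmid b_1+b_3$.

Up to sign, an element of $\Sigma$ is $0$, $1$, $t$, a share, or part of the relation for a single index $u$. Three elements thus involve at most three indices. Directly or through the $q_u$, they involve at most six shares, of which at most three are among the $b_l$. Choose the eliminated shares and the $o_j$ to avoid these. In the resulting coordinates the three elements have degree at most $1$ in $t$, which gives the first part of (ii). If $b_1+b_2$ is an argument, we may be unable to avoid some $b_l$. But the eliminated one is $t^N$ minus the others, so the same degree bound holds modulo $t^N$.
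\end{proof}

\begin{proof}[Proof of the lower bound]
Take $m$ maximal with $4Cm+5\le n$. Suppose that $V$ is a matrix over $F[[t]]$ with $\Omega(V)=0$, that each maximal minor has order at most $6$ or at least $N$, and that the first kind occurs. Let $\mu$ be $0$ on minors of the first kind and $\infty$ on the others. Then $\mu$ satisfies every form $f\in S_{k,2n}$ of degree $d<N/6$. Indeed, we may take $f$ over the prime field, and a single monomial finite at $\mu$ would give $f(V)$ order at most $6d$, whereas $f(V)=0$. For $N>12$ it follows that $\mu$ is a matroid satisfying (2) and (3), since these conditions come from linear and quadratic forms. So it suffices to find such a $V$ for which $\mu$ fails (1).

Consider the vector $Z=(0,1,0)$ and, for $s\in\Sigma$, the vectors
\[Y_s=(0,s,1),\quad U_s=(1,s,1),\quad D_s=(1,s,0),\quad X_s=(-s,0,1).\]
In any realization of their matroid, put the frame $Y_0,D_0,Z,U_1$ in this position. Then $Y_s=(0,\varphi(s),1)$ for an injective map $\varphi$ with $\varphi(0)=0$. The intersections of lines
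\[U_s=U_1Z\cap Y_sD_0,\qquad D_s=Y_0U_s\cap D_0Z,\qquad X_s=Y_sD_1\cap Y_0D_0\]
show that $\varphi(1)=1$ and that all the points have the coordinates above with $\varphi(s)$ in place of $s$. The collinear triples $Y_a,D_b,U_{a+b}$ and $X_a,D_b,Y_{ab}$ show that $\varphi$ preserves sums and products. The slopes of the lines $Y_{-b_1}U_{b_2}$ and $Y_{b_3}U_{-b_4}$ therefore differ by $\sum_l\varphi(b_l)=\varphi(t)^N\ne0$. Hence
\begin{equation}\label{eq:conc}
Y_{-b_1}U_{b_2},\quad Y_{b_3}U_{-b_4},\quad D_0Z\quad\text{are concurrent in no realization.}
\end{equation}

Let $Q$ be a $3\times r$ matrix, $r\ge k$, with these vectors as columns, starting with $D_0,Z,Y_0$ and padded with zero columns. Write its first $k$ columns as $(I_3\,|\,Q')$ and put $Q^*=(-Q'^T\,|\,I_{k-3}\,|\,0)$. Let $V$ be block diagonal, with $Q$ on the columns $1,\dots,r$ and $Q^*$ on the columns $\bar1,\dots,\bar r$. Then $\Omega(V)=0$. Up to sign, each nonzero maximal minor of $V$ is a product of two $3\times3$ minors of $Q$, to which Lemma \ref{lem:mask}(ii) applies.

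For arbitrary $k$, take $r=n$ and include $(1,b_1+b_2,0)$ among the columns of $Q$. Modulo $t^N$ this point lies on all three lines in \eqref{eq:conc}, so it does so in $\mu$. The matroid on the other points is unchanged. Thus $\mu$ is not realizable, and the lower bound follows.

For $k\le n-3$, take instead $r=n-3$ and append three pairs of columns, supported on the first three rows:
\[(Y_{-b_1},U_{b_2}),\qquad(U_{-b_4},Y_{b_3}),\qquad(-(b_1+b_3)D_0,\,Z).\]
Every nonzero maximal minor of this matrix has order at most $6$. The three new cross products sum to $(-t^N,0,0)$. Since columns $1,2,3$ are unit vectors, adding multiples of $t^N$ to columns $\bar1,\bar2,\bar3$ restores $\Omega=0$. The resulting $\mu$ is the matroid of the matrix before this correction, so it is realizable in characteristic $p$. The elements $\bar1,\dots,\bar r$ form a direct summand of $\mu$. In an isotropic realization, projecting along their span would show that the bivectors of the three new pairs sum to zero. This contradicts \eqref{eq:conc}.
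\end{proof}

\section{Remaining Questions}\label{sec:future}
\subsection{Four Lagrangian Cases}
For $p\ne2$, let $n_0$ be the least $n$ for which $(2)+(3)+\mathrm{(T)}\Rightarrow(1)$ fails with $k=n$. Theorem \ref{thm:three} and Example \ref{ex:eight} give $4\le n_0\le8$. The same bounds hold with (5) in place of (T). Finding these two thresholds would remove the exception from Theorem \ref{thm:main}.

\subsection{Growing Rank}
When $k$ grows with $n$, Theorem \ref{thm:degree} places $\log\delta_p(k,n)$ between constant multiples of $n$ and of $kn\log k$. We do not know its order of growth.

\end{document}
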